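\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ball}{\overline{\mathbb B}^{\,N}(1)}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
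\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}

\title{Small Normal Curvature and Equivariant Maps to Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\in\{4,5\}$ and let $M^m$ be a non-simply connected manifold covered by a homotopy sphere, or the connected sum of such a manifold with any closed spin manifold. We show that every immersion $F$ of $M$ into a Euclidean unit ball has $\kappa(F)^2\ge 2m/(m+1)$, and that only the Veronese embedding of $\RP^m$ attains this value. For minimal immersions into the unit sphere, the same holds for all $m\ge4$. In dimension three, we show that the Veronese embedding remains the unique minimizer when the squared normal curvature is averaged over tangent planes. For $m\ge4$, the proof uses the immersion to build an equivariant map of small energy into a sphere of large dimension, and a spectral flow argument shows that no such map exists.
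\end{abstract}

\maketitle

\section{Introduction}

All manifolds are smooth, closed and connected. For an immersion $F:M^m\looparrowright\Ball$ with second fundamental form $A$, put
\[
 \kappa(F)=\max_{|v|=1}|A(v,v)|.
\]
Gromov \cite{Gromov} asked how small $\kappa(F)$ can be when $M$ is given. The Veronese embedding
\[
 V_m([z])=\sqrt{\tfrac{m+1}{m}}\Bigl(zz^{\mathsf T}-\tfrac1{m+1}I\Bigr),\qquad z\in S^m,
\]
of $\RP^m$ has $\kappa^2=2m/(m+1)$, and Petrunin \cite{PetV} asked whether it is optimal. He settled the case $m=2$. Chow and Wan \cite{CW} settled the case $m=3$, including uniqueness, and extended the bound to all non-simply connected spherical three-space forms. We improve their theorem in dimension, in the class of manifolds, and in the curvature hypothesis.

Say that $M^m$ is of \emph{lens type} if it is finitely covered by $X/\Z_p$, where $p$ is prime and the following hold:
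\begin{itemize}
\item $X$ is spin, and $\Z_p$ acts freely on $X$ preserving the spin structure, possibly reversing the orientation;
\item for some free linear action on $S^m$, there is an equivariant map $f:X\to S^m$ of degree prime to $p$.
\end{itemize}
Every non-simply connected manifold covered by a homotopy sphere $X$ is of lens type. Indeed, choose a subgroup $\Z_p$ of the deck group. Obstruction theory gives equivariant maps in both directions between $X$ and $S^m$, and an equivariant self-map of $S^m$ has degree $1$ modulo $p$. Taking the connected sum with a spin manifold preserves lens type.

\begin{theorem}\label{thm:main}
Let $m\in\{4,5\}$ and let $M^m$ be of lens type. Then every immersion $F:M\looparrowright\Ball$ has
\[
 \kappa(F)^2\ge\frac{2m}{m+1}.
\]
Equality holds if and only if $M\cong\RP^m$ and $F$ is congruent to $V_m$.
\end{theorem}

Together with \cite{PetV,CW}, this gives the following.

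\begin{corollary}
For $2\le m\le5$, the Veronese embedding is the unique minimizer of $\kappa$ among all immersions of all non-simply connected spherical $m$-space forms into unit balls.
\end{corollary}

For minimal submanifolds of spheres, there is no upper bound on the dimension.

\begin{theorem}\label{thm:minimal}
The conclusion of Theorem~\ref{thm:main} holds for every $m\ge4$ if $F$ is a minimal immersion into the unit sphere.
\end{theorem}

Next we weaken the curvature hypothesis. For a subspace $E\subset T_xM$, let $\cZ(E)$ be the mean of $|A(v,v)|^2$ over the unit sphere of $E$, and let $\cZ=\cZ(T_xM)$. The quantity $\cZ$ was studied for tori by Petrunin \cite{PetT} and Raffaelli \cite{Raf}. It enters Petrunin's form of the Gauss equation,
\begin{equation}\label{eq:gauss}
 m(m+2)\cZ=|H|^2+2|A|^2,\qquad R=\tfrac32|H|^2-\tfrac{m(m+2)}2\cZ,
\end{equation}
where $H=\tr A$ and $R$ is the scalar curvature. Let $\kappa_2(F)^2$ be the maximum of $\cZ(E)$ over all tangent two-planes $E$. Clearly $\kappa_2\le\kappa$.

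\begin{theorem}\label{thm:planes}
Let $M^3$ contain an embedded $\RP^2$. Then every immersion $F:M\looparrowright\Ball$ has $\kappa_2(F)^2\ge3/2$. Equality holds if and only if $M\cong\RP^3$ and $F$ is congruent to $V_3$.
\end{theorem}

\begin{remark}
We do not prove Theorem~\ref{thm:main} for $m\ge6$: the numerical estimates of Section~\ref{sec:pointwise} use $m\le5$. We also do not know whether $\kappa_2^2$ can be replaced by $\max\cZ$ in Theorem~\ref{thm:planes}.
\end{remark}

The argument of \cite{CW} bounds the systole from below by Fenchel's theorem and then applies a scalar--systolic inequality. In Theorems~\ref{thm:main} and~\ref{thm:minimal}, the systole is replaced by the energy of equivariant maps $\Phi$ from $X$ to spheres of arbitrary dimension. A Dirac operator argument shows that $R>(m-1)|d\Phi|^2$ cannot hold everywhere. On the other hand, the tensors $\Phi^*g_{\rm round}$ form a convex set. Averaging over the gradient flows of the coordinate functions of the immersion gives a linear parabolic equation which preserves the closure of this set. We minimize a convex functional over the closure and test the minimizer with this equation. The result is a map of forbidden energy, unless $F$ is the Veronese embedding.

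The Dirac argument adapts the spectral flow proofs of Llarull's theorem \cite{Llarull} by Li--Su--Wang \cite{LSW} and B\"ar--Ziemke \cite{BZ}; the pointwise form of the hypothesis goes back to Listing \cite{Listing}. Averaging second variations over ambient gradient fields is the idea of Lawson and Simons \cite{LS}. Conformal changes depending on $|F|$ were used in \cite{PetT,CL,CW}. The proof of Theorem~\ref{thm:planes} combines the least-area projective planes of Bray--Brendle--Eichmair--Neves \cite{BBEN} with the Willmore bound of Li and Yau \cite{LY}. For related results on complex and quaternionic Veronese embeddings, see \cite{CW0}.

\section{Pointwise estimates after inversion}\label{sec:pointwise}

In this section and the next, $m\ge4$, $\kappa(F)^2\le2m/(m+1)$, and we are in one of two cases:
\[
 \text{(I)}\ \ m\in\{4,5\};\qquad\qquad\text{(II)}\ \ F\text{ is minimal in the unit sphere}.
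\]
Multiply $F$ by $\rho=\sqrt{m/(2m+2)}$, so that $|F|\le\rho$ and $\kappa(F)\le2$. Put $\ell=|F|^2/\rho^2$ and $y=1-\ell$. In this normalization, \cite[Lemma~12]{CL} states that
\begin{equation}\label{eq:bow}
 \ell>0,\qquad |F^\perp|\ge\rho(1-\rho y).
\end{equation}
The inverted immersion $\widehat F=F/\ell$ induces the metric $\widehat g=e^{2u}g$, where $g$ is induced by $F$ and $u=-\log\ell$. Until Section~\ref{sec:proofs}, all derivatives, intrinsic curvatures and integrals refer to $\widehat g$. The symbols $A$ and $\cZ$ still refer to $F$.

Let $e_i$ be a $g$-orthonormal basis. Indices on $u$ and on the second fundamental form $\widehat A$ of $\widehat F$ refer to the $\widehat g$-orthonormal basis $\ell e_i$. Define
\[
 a_{ij}=\ell A(e_i,e_j),\quad \eta=-\rho^{-2}F^\perp,\quad b_i=a_{ii}-\eta,\quad
 h=\frac1m\sum_ib_i,\quad q=|\nabla u|^2.
\]
In case (II), $y$, $q$ and $h$ all vanish.

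\begin{lemma}\label{lem:inversion}
Under the natural isometry of normal bundles,
\begin{equation}\label{eq:identities}
 \widehat A_{ij}=a_{ij}-2\delta_{ij}\eta,\qquad
 |\eta|^2=\frac{\ell}{\rho^2}-\frac q4,\qquad
 \ip{b_i}{\eta}=\frac{u_{ii}+u_i^2}2-\frac q4.
\end{equation}
Moreover,
\begin{equation}\label{eq:q}
 q\le4y\bigl(\tfrac7{10}-y\bigr)\le\tfrac{14}5y\ell,\qquad \ell\ge\tfrac3{10}.
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the conformal transformation law for $A$. The second follows from $q=4\rho^{-4}|F^\top|^2$. For the third, combine
\[
 \nabla_g^2u=-2|F|^{-2}\bigl(g+\ip AF\bigr)+du^2,\qquad
 \nabla^2u=\nabla^2_gu-2du^2+q\,\widehat g
\]
to get $u_{ii}=-2\ell\rho^{-2}+2\ip{a_{ii}}{\eta}-u_i^2+q$. Finally, \eqref{eq:bow} gives $0\le q\le4y(y_0-y)$ with $y_0=2\rho^{-1}-\rho^{-2}$, and $y_0<0.7$ in case (I).
\end{proof}

Put $\gamma=4(m-1)/(m-2)$. Let $\gamma_0=5$ if $m=5$, and $\gamma_0=3$ otherwise.

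\begin{lemma}\label{lem:scalar}
Let $\cD=|h|^2+y+\ell^2(4-\cZ)\ge0$. For every smooth $\psi$,
\[
 \int\gamma|\nabla\psi|^2+R\psi^2\ge
 \int\bigl(\gamma_0+\tfrac14\bigr)|\nabla\psi|^2+\bigl(m(m-1)+\tfrac75m^2|h|^2+\cD\bigr)\psi^2.
\]
\end{lemma}

\begin{proof}
The Gauss equation for $\widehat F$, together with \eqref{eq:gauss} and \eqref{eq:identities}, gives
\[
 R=\tfrac32m^2\bigl(|h|^2+|\eta|^2\bigr)-\tfrac{m(m+2)}2\ell^2\cZ-m(m-4)\ip h\eta.
\]
This settles case (II). In case (I), use $m\ip h\eta=\frac12\Delta u-\frac{m-2}4q$ and
\[
 3m(m+1)\ell-2m(m+2)\ell^2=m(m-1)+2m(m+2)\,y\bigl(\tfrac7{10}-y\bigr)+\tfrac{m(11-2m)}5\,y.
\]
By \eqref{eq:q}, we obtain
\[
 R\ge m(m-1)+\tfrac75m^2|h|^2+\cD+6q-\tfrac{m-4}2\Delta u.
\]
For $m=5$, integrate the last term by parts and use $\psi\ip{\nabla\psi}{\nabla u}\ge-6q\psi^2-\frac1{24}|\nabla\psi|^2$ and $\frac{16}3-\frac1{24}>\frac{21}4$.
\end{proof}

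Let $G\ne0$ be a nonnegative symmetric two-tensor at a point. Choose the basis so that $G$ is diagonal, with eigenvalues $x_i\ge0$ relative to $\widehat g$. Write
\[
 r=|G|,\qquad e=\tr G,\qquad\theta=\frac r{\sqrt m},\qquad
 \chi=\frac e{\sqrt m\,r}\in[m^{-1/2},1],\qquad\sigma=1-\chi^2.
\]
Thus $\sum_{i<j}(x_i-x_j)^2=m\sigma r^2$. With $K_{ij}$ the sectional curvatures, define
\begin{align*}
 \cK&=\sum_{i<j}(x_i-x_j)^2K_{ij},\qquad
 \cB=\Bigl|\sum_ix_i\widehat A_{ii}\Bigr|^2-2\sum_{i,j}x_ix_j|\widehat A_{ij}|^2+\tfrac12\cK,\\
 k_{ij}&=\ip{b_i}{b_j}+\tfrac14|b_i+b_j|^2,\qquad
 \cQ=2\Bigl|\sum_ix_ib_i\Bigr|^2+\tfrac12\sum_{i<j}(x_i-x_j)^2k_{ij}.
\end{align*}

\begin{lemma}\label{lem:algebra}
We have
\begin{equation}\label{eq:B}
 \cB\ge\cQ-\ell(4+2\sigma)r^2+3qr^2+4\sum_ix_i^2(u_{ii}+u_i^2).
\end{equation}
In case \textup{(II)}, $\cQ\ge0$. In case \textup{(I)},
\begin{equation}\label{eq:Q}
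 \cQ\ge-6\ell\sigma r^2\qquad\text{and}\qquad\cQ\ge-\tfrac{3m}{10}(4-3\sigma)r^2|h|^2.
\end{equation}
\end{lemma}

\begin{proof}
Apply the normal curvature bound to $\sum\pm\sqrt{x_i}\,e_i$ and to $e_i\pm e_j$, and average over the signs. This gives
\[
 \Bigl|\sum_ix_ia_{ii}\Bigr|^2+2\sum_{i\ne j}x_ix_j|a_{ij}|^2\le4\ell^2e^2,\qquad
 \tfrac14|a_{ii}+a_{jj}|^2+|a_{ij}|^2\le4\ell^2\quad(i\ne j).
\]
Since $a_{ii}=b_i+\eta$ and $\widehat A_{ii}=b_i-\eta$, we get $|\widehat A_{ii}|^2\le4\ell^2-4\ip{b_i}\eta$ and $K_{ij}\ge k_{ij}+2|\eta|^2-4\ell^2$. Hence
\[
 \cB\ge\cQ+(2|\eta|^2-4\ell^2)\,m\bigl(1-\tfrac\sigma2\bigr)r^2-8\ell^2r^2+8\sum_ix_i^2\ip{b_i}\eta.
\]
By \eqref{eq:q}, $4\ell^2\le4\ell-\frac{10}7q$, so $2|\eta|^2-4\ell^2\ge\frac4m\ell+\frac{13}{14}q$. Also $m(1-\frac\sigma2)\ge\frac52$. After inserting \eqref{eq:identities}, the coefficient of $qr^2$ is at least $\frac{65}{28}+\frac{20}7-2>3$. This proves \eqref{eq:B}.

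Let $b=\frac12(b_i+b_j)$. From $|a_{ii}|,|a_{jj}|\le2\ell$ we get $\frac14|b_i-b_j|^2\le4\ell^2-|b+\eta|^2$. Therefore
\[
 k_{ij}=2|b|^2-\tfrac14|b_i-b_j|^2\ge\tfrac23|\eta|^2-4\ell^2\ge-\ell\bigl(4-\tfrac23\rho^{-2}\bigr).
\]
As $\frac m2(4-\frac23\rho^{-2})\le6$ for $m\le5$, the first bound in \eqref{eq:Q} follows.

For the remaining claims we may assume $\sigma>0$. Put $z_i=x_i-e/m$, $t_i=mz_i^2/(\sigma r^2)$, $d_i=b_i-h$ and $d=\sum z_id_i$. Using $\sum z_i=0$ and $\sum d_i=0$, we find
\begin{equation}\label{eq:Qidentity}
 \cQ=2|eh+d|^2-\tfrac34|d|^2+\sigma r^2\Bigl(m|h|^2+\sum_i(1+t_i)\bigl(\ip h{d_i}+\tfrac18|d_i|^2\bigr)\Bigr).
\end{equation}
This is nonnegative when $h=0$. In general, the first two terms add up to at least $-\frac65e^2|h|^2$.

The $t_i$ sum to $m$, and the largest lies in $[1,m-1]$. The function $t/(1+t)$ is concave and subadditive, so $\sum t_i/(1+t_i)\ge\frac12+\frac{m-1}m$. In case (I), it follows that $\sum(1+t_i)^{-1}\le0.74\,m$. Subtract $\frac43\sum\ip h{d_i}=0$ from the sum in \eqref{eq:Qidentity} and complete squares. The sum is then at least
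\[
 -2|h|^2\sum_i\frac{(1+t_i-\frac43)^2}{1+t_i}
 \ge-2m|h|^2\bigl(2-\tfrac83+\tfrac{16}9\cdot0.74\bigr)\ge-\tfrac{13}{10}m|h|^2.
\]
Since $e^2=m(1-\sigma)r^2$, the second bound in \eqref{eq:Q} follows.
\end{proof}

We now fix two functions of $\theta$. Let $\lambda=m(m-1)/(48\gamma_0)$, which equals $\frac1{12}$ in case (I), and put
\begin{equation}\label{eq:profiles}
 \omega=(1+\lambda)\theta^{-3}-\lambda,\qquad c=\max\Bigl\{2,\ \tfrac52\sqrt\theta-\tfrac12\Bigr\}.
\end{equation}
Let $\theta_*>1$ be the zero of $\omega$. For $0<\theta\le\theta_*$, put $t=\min\{1,14\omega/(12-9\sigma)\}$ in case (I) and $t=1$ in case (II). A convex combination of the bounds in Lemma~\ref{lem:algebra} gives
\begin{equation}\label{eq:Qmixed}
 \cQ\ge-6\ell\sigma(1-t)r^2-\tfrac75m\omega|h|^2r^2.
\end{equation}

\begin{lemma}\label{lem:calculus}
Let $\Gamma=4c-4-2\sigma-6\sigma(1-t)-c^2\chi/\theta$. Then $\Gamma\ge4\omega(\theta\chi-1)$ for $0<\theta\le\theta_*$, and $\Gamma>0$ at $\theta=\theta_*$.
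\end{lemma}

\begin{proof}
Put $S=c^2/\theta+4\omega\theta$ and $T=4c-4+4\omega-S$. Then
\[
 \Delta_0:=\Gamma-4\omega(\theta\chi-1)=T+S(1-\chi)-2\sigma-6\sigma(1-t).
\]
We have $c\ge2\sqrt\theta$ always, and $2\le c\le2\theta$ for $\theta\ge1$. Hence
\[
 S\ge4+4\omega\theta,\qquad T\ge4(\theta-1)(\theta^{-1}-\omega)\ge0,
\]
and $T>0$ at $\theta_*$. Since $1-\chi\ge\sigma/2$, this settles the case $t=1$.

Suppose $t<1$. Then we are in case (I), $\theta>1$, and $6\sigma t=28\omega\sigma/(4-3\sigma)$. Put $s=\sqrt\theta$. If $s\le1.06$, then $\omega\ge\frac23$ and $\Delta_0\ge\sigma(2+2\omega-8+7\omega)\ge0$.

It remains to treat $1.06\le s\le13^{1/6}<1.54$. Put $\varepsilon=1-\chi\in[0,0.56]$, so that $\sigma=2\varepsilon-\varepsilon^2$ and $\sigma/(4-3\sigma)\ge(\varepsilon+\varepsilon^2)/2$. Then
\[
 \Delta_0\ge\Delta_1(s,\varepsilon):=T-(16-S-14\omega)\varepsilon+(8+14\omega)\varepsilon^2.
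\]
The minimum over $\varepsilon\ge0$ is $T-(16-S-14\omega)_+^2/(32+56\omega)$. Rounded down, it has the following values:
\[
\begin{array}{c|ccccccc}
 s&1.06&1.1&1.15&1.2&1.3&1.4&1.54\\ \hline
 \min_\varepsilon\Delta_1&0.14&0.31&0.39&0.37&0.28&0.30&0.66
\end{array}
\]
Moreover,
\[
 \partial_s^2\Delta_1=\chi\bigl(5s^{-3}-\tfrac32s^{-4}-\tfrac{260}3s^{-6}+\tfrac23\bigr)
 +\tfrac{91}2(4+14\varepsilon+14\varepsilon^2)s^{-8}\le740s^{-8}.
\]
Between consecutive nodes $s_1<s_2$, the function $\Delta_1$ therefore lies at most $\frac{740}8s_1^{-8}(s_2-s_1)^2$ below its linear interpolant in $s$. This error is less than $0.10$ on the first interval and less than $0.22$ on the others. Hence $\Delta_1>0$.
\end{proof}

\section{Equivariant maps of small energy}\label{sec:maps}

\subsection{Setup and notation}

In this section $M=X/\Z_p$, with $f:X\to S^m$ as in the definition of lens type. Let $\tau$ generate $\Z_p$, and let $V=\R^{m+1}$ be the representation containing $S^m$. Let $\cG$ be the set of tensors $\Phi^*g_{\rm round}$ on $M$, where $\Phi$ ranges over smooth equivariant maps from $X$ to the unit sphere of $V^{\oplus k}$, for all $k\ge1$.

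Suppose that $G_a\in\cG$, that $\phi_a$ are diffeomorphisms of $M$ isotopic to the identity, and that $\zeta_a$ are finitely many smooth functions with $\sum\zeta_a^2=1$. Lifting the $\phi_a$ to $X$ and forming $\bigoplus_a\zeta_a\,\Phi_a\circ\phi_a$, we see that
\begin{equation}\label{eq:mix}
 \sum_a\bigl(\zeta_a^2\,\phi_a^*G_a+d\zeta_a\otimes d\zeta_a\bigr)\in\cG.
\end{equation}
In particular, $\cG$ is convex.

\subsection{The Dirac obstruction}

\begin{proposition}\label{prop:dirac}
For every metric on $M$ and every $G\in\cG$, the lowest eigenvalue of $-\gamma\Delta+R-(m-1)\tr G$ is nonpositive.
\end{proposition}

\begin{proof}
Suppose it is positive, with eigenfunction $\psi>0$, and let $G=\Phi^*g_{\rm round}$. After multiplying the metric by $\psi^{4/(m-2)}$, we have $R>(m-1)|d\Phi|^2$ everywhere. Thus the Dirac operator $D$ of $X$ is invertible. Lift $\tau$ to the complex spinor bundle, compatibly with Clifford multiplication and the connection, and normalize the lift so that $\tau^p=1$.

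We use graded Clifford modules on which unit vectors act as Hermitian involutions. Choose an equivariant module $W_0$ for $V$ as follows. If $m$ is odd, $V$ has an invariant complex structure, and we take $W_0=\Lambda_{\mathbb C}V$. If $m$ is even, then $p=2$. We take $W_0^\pm$ to be two copies of an irreducible ungraded module, with $\tau$ acting by $\pm1$. Put $V'=V^{\oplus k}\otimes\mathbb C$. Then $W=W_0\,\widehat\otimes\,\Lambda V'$ is an equivariant module for $V\oplus V'$.

An equivariant map $\Psi$ from $X$ to the unit sphere of $V\oplus V'$ defines unitaries $U:W^+\to W^-$ by Clifford multiplication. Consider the path
\[
 D_s=(1-s)D+sU^{-1}DU,\qquad0\le s\le1,
\]
on $W^+$-valued spinors. Its endpoints are invertible. Its spectral flow $\sfl(\Psi)$ is a virtual character of $\Z_p$ and depends only on the equivariant homotopy class of $\Psi$.

For $\Psi=(0,\Phi)$, the twisting connection has curvature $-s(1-s)[U^{-1}\partial_iU,U^{-1}\partial_jU]$. Its contribution to the Lichnerowicz formula has norm at most
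\[
 \tfrac12\sum_{i<j}\sqrt{x_ix_j}\le\tfrac{m-1}4|d\Phi|^2<\tfrac R4.
\]
So every $D_s$ is invertible, and $\sfl(0,\Phi)=0$. The maps $(f\cos\alpha,\Phi\sin\alpha)$ join $(0,\Phi)$ to $(f,0)$. Let $U_0:W_0^+\to W_0^-$ be multiplication by $f$, and let $\sfl_0$ be the corresponding spectral flow. For $\Psi=(f,0)$, the map $U$ equals $U_0$ on $W_0^+\otimes\Lambda^{\rm ev}V'$ and $U_0^{-1}$ on $W_0^-\otimes\Lambda^{\rm odd}V'$. Hence
\[
 0=\sfl(f,0)(\tau)=\sfl_0(\tau)\det(1-\tau|V').
\]
The determinant is nonzero, so $\sfl_0(\tau)=0$.

If $m$ is odd, the index theorem for spectral flow gives $\sfl_0(1)=\pm\deg f$; see \cite{APS,LSW}. A virtual character of $\Z_p$ vanishing at $\tau$ is a multiple of the regular character. Thus $p$ divides $\deg f$, a contradiction.

If $m$ is even, regard $U_0$ as an involution of $W_0^+$, and let $D_s$ be its path. The chirality operator $\epsilon$ anticommutes with $D_s$ and, since $\tau$ reverses orientation, with $\tau$. Hence $\sfl_0(\tau)=2j$, where $j$ is the spectral flow on $\tau$-invariant sections. Since $f$ is odd, $U_0$ also anticommutes with $\tau$. So $\epsilon U_0$ preserves the invariant sections, and it conjugates $D_s$ to $-D_{1-s}$. It follows that $j$ has the same parity as the dimension of the invariant part of $\ker D_{1/2}$.

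Now $D_{1/2}$ commutes with $U_0$, and $\tau$ exchanges the two eigenbundles of $U_0$. So this dimension equals that of the kernel of $D$ twisted by $\ker(U_0-1)$. This bundle is the pullback of a half-spinor bundle of $S^m$, and $\widehat A(X)=0$, so the twisted operator has index $\pm\deg f$. Thus $j$ is odd, again a contradiction.
\end{proof}

\subsection{An averaging flow}

Let $X_\alpha=\nabla\widehat F_\alpha$ for $1\le\alpha\le N$. Given a smooth map $Y:M\to\R^N$, define
\[
 \mathcal AG=\sum_\alpha\Bigl(\tfrac12\cL_{X_\alpha}^2G+2Y_\alpha\cL_{X_\alpha}G+dY_\alpha\otimes dY_\alpha\Bigr).
\]
The shape operators $S_\alpha=\nabla X_\alpha$ satisfy $\sum X_\alpha\otimes S_\alpha=0$. Taking the divergence and using the Gauss equation gives $\sum(\nabla_{X_\alpha}S_\alpha+S_\alpha^2)=-\Ric$. Since $\sum X_\alpha\otimes X_\alpha=\widehat g^{-1}$, we obtain
\[
 \sum_\alpha\cL_{X_\alpha}^2G=\Delta G+2\sum_\alpha S_\alpha GS_\alpha-\Ric\,G-G\,\Ric.
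\]
Therefore, in a basis diagonalizing $G$,
\begin{equation}\label{eq:generator}
 -\ip G{\mathcal AG}=-\tfrac12\ip G{\Delta G}-2\ip G{\cL_{Y^\top}G}+\tfrac12\cK+\cB+\cF,
\end{equation}
where $Y^\top=\sum Y_\alpha X_\alpha$ and
\[
 \cF=\sum_i\bigl(4x_i^2\ip{\partial_iY}{\partial_i\widehat F}-x_i|\partial_iY|^2\bigr).
\]
We always take $Y=\rho c\,\Omega$, where $\Omega=\widehat F/|\widehat F|$ and $c$ is a function on $M$. Eventually $c$ will be given by \eqref{eq:profiles}. From $\widehat F=\rho\ell^{-1/2}\Omega$ we get $\rho^2|\partial_i\Omega|^2=\ell-\frac14\rho^2u_i^2$, and so
\begin{equation}\label{eq:F}
 \cF\ge4c\sqrt\ell\,r^2-c^2\ell e+\rho^2\sum_i\Bigl(\ell^{-1/2}x_i^2(2c_iu_i-cu_i^2)-x_ic_i^2\Bigr).
\end{equation}

\begin{lemma}\label{lem:flow}
For $2\le P<\infty$, the equation $\partial_tG=\mathcal AG$ preserves the closure $\overline\cG$ of $\cG$ in $L^P$.
\end{lemma}

\begin{proof}
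In \eqref{eq:mix}, use the time $\pm s$ flows of the $X_\alpha$, the weights $\zeta_{\alpha\pm}^2=(1\pm2sY_\alpha)/(2N)$, and a single tensor $G$. For small $s$, this gives an affine map $T_s$ preserving $\cG$. On smooth tensors,
\[
 T_sG=G+\tfrac{s^2}N\mathcal AG+O(s^3).
\]
The linear part of $T_s$ preserves the order on tensors and sends $\widehat g$ to at most $(1+Cs^2)\widehat g$. So $T_s$ is $(1+Cs^2)$-Lipschitz in the uniform operator norm. For $G\in\cG$, the iterates $T_s^kG$ with $s^2=Nt/k$ therefore converge uniformly to the solution at time $t$. The lemma follows by continuity of the solution operator on $L^P$.
\end{proof}

\begin{proposition}\label{prop:variation}
Let $\psi>0$ be smooth. Let $w:[0,\infty)\to(0,\infty)$ be continuous, nondecreasing, piecewise smooth, and proportional to $r^{P-2}$ for large $r$. Let $c(r)$ be continuous, piecewise smooth, and constant for large $r$. Then there is $G\in\overline\cG$ with $\int w(r)|\nabla G|^2<\infty$ such that, for $\mu=\psi^2w(r)$ and $c=c(r)$,
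\begin{equation}\label{eq:main}
 \int\mu I\le0,
\end{equation}
where
\[
 I=\tfrac18|\nabla r|^2+\tfrac14r\ip{\nabla r}{\nabla\log\mu}-2r\ip{\nabla r}{\nabla u}+\cB+\cF-4\sum_ix_i^2u_{ii}.
\]
\end{proposition}

\begin{proof}
Let $\Theta'(r)=rw(r)$ and $\Theta(0)=0$. The convex, coercive functional $\cE(G)=\int\psi^2\Theta(|G|)$ has a minimizer $G\ge0$ in $\overline\cG$.

\emph{Step 1: the flow.} First let $c$ be any smooth function on $M$, and run the flow from $G$. The solution is smooth for $t>0$, and $\cE(G(t))\ge\cE(G)$ by Lemma~\ref{lem:flow}. So $\frac d{dt}\cE\ge0$ at some times $t_k\downarrow0$. By \eqref{eq:generator}, the tensors $G(t_k)$ satisfy
\begin{equation}\label{eq:stability}
 \int\tfrac12\mu|\nabla G|^2+\tfrac12r\ip{\nabla r}{\nabla\mu}
 +\mu\bigl(\tfrac12\cK+\cB+\cF-2\ip G{\cL_{Y^\top}G}\bigr)\le0.
\end{equation}
The principal part is $\frac12\psi^2(w|\nabla G|^2+rw'|\nabla r|^2)$, and the remaining terms are bounded by $Cw(r|\nabla G|+r^2+r)$. Hence $\int w|\nabla G(t_k)|^2$ is bounded. Since $G(t_k)\to G$ in $L^P$, lower semicontinuity gives this bound and \eqref{eq:stability} for $G$ itself.

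\emph{Step 2: diffeomorphisms.} The flow of a vector field $Z$ preserves $\overline\cG$. Changing variables in $\cE$ and differentiating gives
\begin{equation}\label{eq:stationary}
 \int\mu\ip G{\cL_ZG}=\int\mu\bigl(r\nabla_Zr+2\ip{G^2}{\nabla Z}\bigr)=0.
\end{equation}
This removes the last term of \eqref{eq:stability}. With $\xi=\nabla\log\mu$ and $J_k=G_{ij}\nabla_iG_{kj}$, it also says that almost everywhere
\begin{equation}\label{eq:EL}
 G(\dv G+G\xi)+J=\tfrac12r\nabla r.
\end{equation}

\emph{Step 3: the choice $c=c(r)$.} The function $\varphi=1+r^{P/2}$ lies in $H^1$, the function $c=c(r)$ lies in $H^1\cap L^\infty$, and $\varphi\nabla c\in L^2$. Denote mollification in a chart by a subscript $\delta$. The commutator $\varphi\nabla c_\delta-(\varphi\nabla c)_\delta$ has $L^2$ norm at most $C\|c\|_\infty\|\nabla\varphi\|_2$, and it tends to zero when $\varphi$ is smooth; compare \cite[Lemma~II.1]{DL}. Hence $\varphi\nabla c_\delta\to\varphi\nabla c$ in $L^2$. So \eqref{eq:stability} also holds for $c=c(r)$.

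\emph{Step 4: integration by parts.} The classical commutation formula for symmetric tensors \cite{BE} is
\[
 \dv(J-G\dv G)=\nabla_kG_{ij}\nabla_iG_{kj}-|\dv G|^2+\cK.
\]
Its integrated form against $\mu$ extends by approximation to $G,\mu\in H^1\cap L^\infty$. It then extends to our $G$ and $\mu$, by applying it to $\min\{1,L/r\}G$ and letting $L\to\infty$. Using \eqref{eq:EL}, it reads
\[
 \int\mu\Bigl(\nabla_kG_{ij}\nabla_iG_{kj}+\cK-|\dv G+G\xi|^2+\tfrac12r\ip{\nabla r}\xi\Bigr)=0.
\]
Subtract half of this from \eqref{eq:stability}. With $C_{kij}=\nabla_kG_{ij}-\nabla_iG_{kj}$, we get
\[
 \int\mu\Bigl(\tfrac14|C|^2+\tfrac12|\dv G+G\xi|^2+\tfrac14r\ip{\nabla r}\xi+\cB+\cF\Bigr)\le0.
\]
By \eqref{eq:EL}, $\frac12r\nabla_kr=\sum_{i\ne k}x_iC_{kii}-x_k(\dv G+G\xi)_k$. By Cauchy--Schwarz, the first two terms above therefore add up to at least $\frac18|\nabla r|^2$. Finally, \eqref{eq:stationary} with $Z=\nabla u$ shows that the two terms of $I$ in which $u$ appears explicitly have total integral zero against $\mu$.
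\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{prop:energy}
There is a constant $C_0$ with the following property. For every smooth $\psi>0$, the $L^m$ closure of $\cG$ contains a tensor $G$ with $\|G\|_{L^m}\le C_0$ and
\[
 (m-1)\int\psi^2\tr G\le\int\gamma_0|\nabla\psi|^2+\bigl(m(m-1)+\tfrac75m^2|h|^2\bigr)\psi^2.
\]
\end{proposition}

\begin{proof}
Put $r_*=\sqrt m\,\theta_*$. Choose $r_->0$ small and $r_+<r_*$ close to $r_*$, both depending on $\psi$. On $[r_-,r_+]$, take $c$ from \eqref{eq:profiles} and define $w$ by
\[
 8\gamma_0wr^2=\frac{m(m-1)}{4\omega}.
\]
Then
\begin{equation}\label{eq:w}
 wr^2=\frac{3\lambda}{2\omega},\qquad\frac{rw'}w=1+\frac{3\lambda}\omega.
\end{equation}
Extend $c$ by constants on both sides. Extend $w$ by a constant for $r<r_-$, and by a multiple of $r^{P-2}$ for $r>r_+$, matching the value and the derivative at $r_+$. Then $w(r_-)\to0$ as $r_-\to0$, while $w(r_+)\to\infty$ and $P\to\infty$ as $r_+\to r_*$.

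Let $G$ be given by Proposition~\ref{prop:variation}. We claim that almost everywhere
\begin{equation}\label{eq:claim}
 8\gamma_0\mu I\ge\bigl((m-1)(e-m)-\tfrac75m^2|h|^2\bigr)\psi^2-\gamma_0|\nabla\psi|^2+\varepsilon_0\mu r^2\mathbf 1_{\{r>r_+\}},
\end{equation}
for some $\varepsilon_0=\varepsilon_0(m)>0$. Integrating \eqref{eq:claim} and using \eqref{eq:main} gives the desired inequality. It also gives $\int_{\{r>r_+\}}wr^2\le C(\psi)$. For $r_+$ close to $r_*$, we then have $P\ge m$ and $\int r^m\le r_*^m\operatorname{vol}(M)+1$.

\emph{The range $r_-\le r\le r_+$.} By \eqref{eq:w} and Cauchy--Schwarz,
\[
 \mu\bigl(\tfrac18|\nabla r|^2+\tfrac14r\ip{\nabla r}{\nabla\log\mu}\bigr)\ge\tfrac38\mu|\nabla r|^2-\tfrac18|\nabla\psi|^2.
\]
Combining this with \eqref{eq:B}, \eqref{eq:Qmixed} and \eqref{eq:F}, we obtain
\[
 \mu I\ge-\tfrac18|\nabla\psi|^2+\mu I_1+\mu r^2\bigl(I_0-\tfrac75m\omega|h|^2\bigr),
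\]
where
\begin{align*}
 I_0&=\ell\Gamma+4c(\sqrt\ell-\ell)-c\rho^2\ell^{-1/2}q,\\
 I_1&=\sum_i\Bigl((\tfrac38-\delta v_i)r_i^2-2(1-\beta v_i^2)\,r_i\,ru_i+(3+4v_i^2)(ru_i)^2\Bigr).
\end{align*}
Here $v_i=x_i/r\in[0,1]$, $\delta=\rho^2r\,c'(r)^2$ and $\beta=\rho^2\ell^{-1/2}r\,c'(r)$.

We first check that $I_1\ge0$. Where $c'=0$, this follows from $\frac38\cdot3>1$. Elsewhere, $\delta=25\rho^2/(16\sqrt m)\le\frac5{16}$, which suffices in case (II). In case (I), we also have $\beta=\frac54\rho^2\sqrt{\theta/\ell}\in[\frac12,\frac32]$, so $|1-\beta v^2|\le1-\frac12v^2$. It is then enough to verify that
\[
 16\Bigl((\tfrac38-\tfrac5{16}v)(3+4v^2)-(1-\tfrac12v^2)^2\Bigr)=2-15v+40v^2-20v^3-4v^4
\]
is positive on $[0,1]$. For $v\le\frac12$, it is at least $2-15v+29v^2>0$. For $v\ge\frac12$, concavity gives $-15+40v-20v^2-4v^3\ge-\frac12$.

Next we check that $I_0\ge4\omega(\theta\chi-1)$. In case (II) this is Lemma~\ref{lem:calculus}. In case (I), \eqref{eq:q} gives $\rho^2\ell^{-1/2}q\le\frac76y\sqrt\ell$, while $4(\sqrt\ell-\ell)\ge2y\sqrt\ell$. Thus
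\[
 I_0\ge\ell\Gamma+\tfrac56c\sqrt\ell\,y\ge\ell\Gamma+\tfrac9{10}y.
\]
The bound follows from Lemma~\ref{lem:calculus}, since $\ell+y=1$ and
\[
 4\omega(\theta\chi-1)\le4\theta^{-3}(\theta-1)_+\le\tfrac{16}{27}.
\]

Now multiply by $8\gamma_0$ and use $\theta\chi=e/m$. The coefficient of $-|h|^2\psi^2$ becomes $\frac7{20}m^2(m-1)$, which is at most $\frac75m^2$ in case (I). In case (II), $h=0$. This proves \eqref{eq:claim} in this range.

\emph{The range $r<r_-$.} Here $w$ and $c$ are constant, so $I\ge-C(\psi)r$. Also $(m-1)(e-m)\le-1$. Hence \eqref{eq:claim} holds when $r_-$ is small.

\emph{The range $r>r_+$.} Here $c$ is constant, and the coefficient of $|\nabla r|^2$ in $I$ exceeds $(P-2)/4$. It absorbs the cross terms at the cost of $C(\psi)r^2/P$. Estimate the other terms as above, with $t=0$ in case (I) and $t=1$ in case (II). For fixed $c$ and $t$, the quantity $\Gamma$ increases with $\theta$. By the last assertion of Lemma~\ref{lem:calculus} and continuity, we get $I\ge\varepsilon_0r^2$ when $r_+$ is close to $r_*$. Since $w(r_+)\to\infty$, \eqref{eq:claim} follows.
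\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first identify the equality case.

\begin{lemma}\label{lem:rigidity}
Suppose that $\pi_1(M)\ne1$ and that $F$ is minimal in the sphere of radius $\rho=\sqrt{m/(2m+2)}$, with $|A(v,v)|=2$ for all unit vectors $v$. Then $M\cong\RP^m$ and $F/\rho$ is congruent to $V_m$.
\end{lemma}

\begin{proof}
Taking the Laplacian of $|A(v,v)|^2=4|v|^4$ in $v$ gives, for unit $v$,
\[
 \ip{A(v,v)}H+2\sum_i|A(v,e_i)|^2=4(m+2).
\]
By minimality, $\ip{A(v,v)}H=2(m+1)$. So the Gauss equation gives $\Ric=(m-1)g$.

By Fenchel's theorem, closed geodesics have length at least $\pi$. Hence each nontrivial deck transformation moves every point by at least $\pi$. By Cheng's maximal diameter theorem \cite{Cheng}, the universal cover is the unit sphere, and so $M$ is the standard $\RP^m$. Its geodesics close up at length $\pi$, so $F$ maps them to circles of radius $\frac12$. Thus $|F(x)-F(x')|=\sin d(x,x')$, just as for $\rho V_m$. The two maps are therefore congruent.
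\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:minimal}]
Assume that $\kappa(F)^2\le2m/(m+1)$, and rescale as in Section~\ref{sec:pointwise}. It suffices to show that $\cD\equiv0$. Indeed, this means that $y=0$, $h=0$ and $\cZ=4$, so Lemma~\ref{lem:rigidity} applies. To prove that $\cD\equiv0$, we may pass to the cover $X/\Z_p$. We work with the metric $\widehat g$.

Suppose that $\cD\not\equiv0$. Then the lowest eigenvalue $\Lambda$ of $-\frac14\Delta+\cD$ is positive. Let $\mathcal C$ be the set of tensors in the $L^m$ closure of $\cG$ with norm at most $C_0$. It is convex and weakly compact. For $G\in\mathcal C$ and a smooth positive probability density $\nu$, put
\[
 L(G,\nu)=\int\gamma|\nabla\sqrt\nu|^2+\bigl(R-(m-1)\tr G\bigr)\nu.
\]
This is convex in $\nu$, and affine and weakly continuous in $G$. Lemma~\ref{lem:scalar} and Proposition~\ref{prop:energy} give $\max_GL(G,\nu)\ge\Lambda$ for every $\nu$. By Fan's minimax theorem \cite{Fan}, a single $G\in\mathcal C$ satisfies $L(G,\nu)\ge\Lambda$ for all $\nu$.

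Thus $-\gamma\Delta+R-(m-1)\tr G\ge\Lambda$. By the Sobolev inequality, the lowest eigenvalue depends continuously on the potential in $L^m$. So it is still positive for some $G\in\cG$. This contradicts Proposition~\ref{prop:dirac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planes}]
Here we use the unit ball and the induced metric $g$. Assume that $\kappa_2(F)^2\le\frac32$. We first show that no smooth function $u$ satisfies
\begin{equation}\label{eq:super}
 \mathcal P(u):=R-4\Delta u-\tfrac72|\nabla u|^2-\tfrac94>0\quad\text{everywhere}.
\end{equation}

Let $\widetilde g=e^{2u}g$. By \cite{BBEN}, there is an embedded projective plane $\Sigma$ of least $\widetilde g$-area, and the integral of $\widetilde{\Ric}(\nu,\nu)+|\widetilde{\mathrm{II}}|^2$ over it is at most $4\pi$. Let $\mathrm{II}^\circ$ be the trace-free second fundamental form of $\Sigma$ in $(M,g)$. By the Gauss equation and the Gauss--Bonnet theorem,
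\[
 \int_\Sigma\bigl(R-4\Delta u-2|\nabla u|^2+|\mathrm{II}^\circ|^2\bigr)\,d\mathrm{area}_g\le12\pi.
\]
Let $H_\Sigma$ and $\cZ_\Sigma$ refer to the immersion $F|_\Sigma$ into $\R^N$. Li and Yau \cite{LY} proved that $\int|H_\Sigma|^2\ge24\pi$ for every immersed projective plane. By \eqref{eq:gauss} and Gauss--Bonnet, this gives $\int\cZ_\Sigma\ge8\pi$. Since $\Sigma$ is $\widetilde g$-minimal, $|\tr\mathrm{II}|\le2|\nabla u|$, and so
\[
 \cZ_\Sigma=\cZ(T\Sigma)+\tfrac14|\mathrm{II}^\circ|^2+\tfrac14(\tr\mathrm{II})^2
 \le\tfrac32+\tfrac14|\mathrm{II}^\circ|^2+|\nabla u|^2.
\]
Combining these inequalities gives $\int_\Sigma\mathcal P(u)\le0$, which excludes \eqref{eq:super}.

With $\varphi=e^{7u/8}$, we have $\varphi\,\mathcal P(u)=(-\frac{32}7\Delta+R-\frac94)\varphi$. So the lowest eigenvalue of this operator is nonpositive. Pairing with its positive eigenfunction, we see that $\mathcal P(u)\ge0$ implies $\mathcal P(u)\equiv0$.

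Now let $y=1-|F|^2$ and $u=\frac98y$, the conformal factor used in \cite{CW}. By \eqref{eq:gauss},
\[
 \mathcal P(u)=\tfrac32|H+3F^\perp|^2+\tfrac{15}2\bigl(\tfrac32-\cZ\bigr)+\tfrac{27}2y-\tfrac{135}{32}|F^\top|^2.
\]
Since $\cZ$ is the mean of $\cZ(E)$ over the tangent planes, $\cZ\le\frac32$. Each $\cZ(E)$ is the mean of $|A(v,v)|^2$ over any three unit vectors of $E$ at mutual angles $2\pi/3$. Hence $\kappa^2\le3\kappa_2^2<9$, and $\nabla^2y\le4g$. As $y\ge0$, Taylor's formula along geodesics gives $|\nabla y|^2\le8y$, that is, $|F^\top|^2\le2y$.

It follows that $\mathcal P(u)\ge0$, and therefore $y=0$, $H=-3F$ and $\cZ=\frac32$ everywhere. Then $\cZ(E)=\frac32$ for every plane $E$. The Funk transform is injective on even functions on $S^2$, so $|A(v,v)|^2=\frac32$ for every unit $v$. Since $M$ contains a projective plane, it is not simply connected. Lemma~\ref{lem:rigidity}, applied to $\rho F$, completes the proof.
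\end{proof}

\end{document}
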